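\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bd}{\mathbf d}
\newcommand{\tR}{\widetilde R}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Oracle Inequality\\ for Nonparametric Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Castro, Lacour and Pham Ngoc showed that the spectrum of a geometric graphon on a sphere, or on any compact symmetric space of rank one, can be estimated adaptively from one sampled graph. This article gives a short and elementary proof of their theorem, for the same estimator and with explicit constants. Bessel's inequality removes the need for matrix concentration, and no inequality for degenerate $U$-statistics is used. One deterministic least squares inequality handles both estimation at a fixed resolution and adaptation.

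The argument also removes the logarithmic factor from the rate. Its bound in expectation for the sampled spectrum holds for every graphon, with no condition on the eigenfunctions.
\end{abstract}

\section{Introduction}

Many networks are modelled by giving each node a hidden position and joining two nodes with a probability $W(x,y)$ that depends on their positions. The function $W$ is called a graphon \cite{Lov}. It is identifiable only up to a relabelling of the positions. The eigenvalues of its integral operator are unchanged by relabelling, which makes them a natural target for estimation.

Koltchinskii and Gin\'e \cite{KG} proved that the spectrum of a sampled kernel matrix converges to that of the operator, and obtained rates by truncating the kernel to finite rank. For positive semidefinite kernels there are short proofs of concentration at rate $n^{-1/2}$, see \cite{RBD,BK}. These use covariance operators in a reproducing kernel Hilbert space and do not cover graphons with eigenvalues of both signs. De Castro, Lacour and Pham Ngoc \cite{DLP} treated this signed case. When $W$ is a function of the distance on a compact symmetric space of rank one, they built an adaptive estimator of the spectrum and proved an oracle inequality for it.

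Later work concerns individual eigenvalues \cite{Ara} and Markovian latent points \cite{DD,DDL}. It also proceeds by truncation and exponential inequalities for $U$-statistics, and the survey \cite{DDs} describes the same route. We know of no earlier simplification of the proof in \cite{DLP}. The related problem of estimating the matrix of probabilities under spectral decay is studied in \cite{Xu,CL}.

\subsection{A Case for the Frobenius Norm}

The proof in \cite{DLP} has three parts. The sampled spectrum is controlled with the matrix Bernstein inequality and the Arcones--Gin\'e inequality for canonical $U$-statistics. The estimator is then compared with a second, unobservable estimator by following the two optimal permutations, and the edge noise is bounded by the Bandeira--van Handel theorem. Finally, a union bound over resolutions gives adaptation. Two observations make these steps unnecessary.

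First, let $Z(x)$ be a vector of $m$ eigenfunctions, $K$ the diagonal matrix of their eigenvalues, and $G$ their empirical Gram matrix. The sampling error of the truncated kernel is governed by $\|K(G-\mathrm{Id})\|_F$. Splitting this product as $\|K\|_F\|G-\mathrm{Id}\|$ is what calls for matrix concentration, so we do not split it. The vector $KZ(x)$ lists Fourier coefficients of the bounded function $W(x,\cdot)$, hence has length at most one. Thus $KG$ is an average of independent matrices whose Frobenius norm is at most $|Z(X_i)|$, and scalar tools suffice.

Second, the estimator is a nearest point in a set of sparse vectors, and these sets increase with the resolution. Expanding one square compares the estimator at any resolution $R'\ge R$ directly with the target at resolution $R$. This replaces the auxiliary estimator, the study of permutations and the union bound over resolutions.

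The other ingredients are borrowed. The truncation and the comparison through $G$ (Lemma~\ref{lem:svd}) are in substance those of \cite[Section 4]{KG}. Averaging a $U$-statistic over disjoint pairs is due to Hoeffding \cite{Hoe}. Concentration in Hilbert--Schmidt norm is the usual tool for positive kernels \cite{RBD}. Expanding the square is standard in sparse and low rank regression, see for instance \cite{BSW}. The last step is the usual Goldenshluger--Lepski comparison \cite{GL}, as in \cite{DLP}.

\subsection{Main results}

Theorem~\ref{thm:main} below is the main theorem of \cite{DLP} in its general form, namely their Theorem~11. On the sphere it contains their Proposition~4 and Theorems~6 and~7. We prove all of its assertions under the same hypotheses, and the proof gives somewhat more.
\begin{itemize}
\item The logarithm can be dropped from the penalty. For smoothness $s$ on a space of dimension $\bd-1$, the adaptive risk is then $\mathcal O(n^{-2s/(2s+\bd-1)})$, see Corollary~\ref{cor:rate}.
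\item The bound in expectation for the matrix of probabilities uses no geometry, see Theorem~\ref{thm:sampling}.
\end{itemize}
The inequality for general kernels that \cite{DLP} obtain as a by-product is discussed in Remark~\ref{rem:general}. We do not revisit their remarks on sparse graphs, the computation of the estimator, or the identification of polynomial envelopes.

\subsection{Outline}

Section~\ref{sec:graphon} deals with arbitrary graphons. Section~\ref{sec:sphere} treats estimation and adaptation on the sphere. Section~\ref{sec:cross} passes to all compact symmetric spaces of rank one and states the main theorem. Appendix~\ref{sec:proofs} contains the proofs and opens with the three textbook facts that they use.

\section{Spectral Convergence for Arbitrary Graphons}
\label{sec:graphon}

We write $|\cdot|$ for the Euclidean or $\ell_2$ norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a random variable, $\|Y\|_{L^2}=(\E Y^2)^{1/2}$. If $M$ is a symmetric $n\times n$ matrix, $\lambda(M)\in\bbR^n$ lists its eigenvalues in nonincreasing order.

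\subsection{From the Adjacency Matrix to the Matrix of Probabilities}

Let $(\bS,\sigma)$ be a probability space and let $W:\bS^2\to[0,1]$ be symmetric and measurable. Let $n\ge2$ and draw $X_1,\dots,X_n$ independently from $\sigma$. Given these points, the $\bA_{ij}$, $i<j$, are independent Bernoulli variables with means $W(X_i,X_j)$. We observe only the symmetric matrix $\bA$, which has zero diagonal. Set
\[
\widehat\bT_n:=\frac1n\bA,\qquad
\bT_n:=\frac1n\big(W(X_i,X_j)\mathbf 1_{i\ne j}\big)_{i,j},\qquad
\eta:=\|\widehat\bT_n-\bT_n\|.
\]
The following standard bound, proved in Appendix~\ref{proof:noise}, is all we need about the edges.

\begin{proposition}
\label{prop:noise}
For all $t\ge0$, $\P\{n^2\eta^2>12n+4t\}\le e^{-t}$. In particular $\|\eta\|_{L^2}\le4/\sqrt n$.
\end{proposition}

\subsection{The Spectrum of the Kernel}

The integral operator $\mathbb T_W$ with kernel $W$ has orthonormal eigenfunctions $\phi_k$ and eigenvalues $\lambda^\star=(\lambda^\star_k)_{k\ge1}$, labelled in any order, such that
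\[
W=\sum_k\lambda^\star_k\,\phi_k\otimes\phi_k\quad\text{in }L^2(\sigma\otimes\sigma),\qquad |\lambda^\star|=\|W\|_2\le1 .
\]
Spectra are compared in the pseudometric
\[
\delta_2(x,y):=\inf_\pi\Big[\sum_k(x_k-y_{\pi(k)})^2\Big]^{1/2},
\]
where finite sequences are padded with zeros and $\pi$ runs over finitely supported permutations.

For a sequence $y$ and a set $I$ of indices, $y_I$ agrees with $y$ on $I$ and vanishes elsewhere. Put $b_I:=|\lambda^\star_{I^c}|$. If $y$ has at most $n$ nonzero terms, let $y^\downarrow\in\bbR^n$ consist of these terms, padded with zeros and sorted in nonincreasing order. The quantity we shall bound is
\[
\eps(y):=|\lambda(\bT_n)-y^\downarrow| .
\]
For $\#I\le n$ we have
\begin{equation}
\label{eq:pyth}
\delta_2^2(\lambda(\bT_n),\lambda^\star)\le\eps(\lambda^\star_I)^2+b_I^2 .
\end{equation}
To see this, pair the $\lambda^\star_k$, $k\in I$, with eigenvalues of $\bT_n$ as in $\eps(\lambda^\star_I)$. Pair the other eigenvalues of $\bT_n$ with terms of $\lambda^\star$ of arbitrarily large index, which tend to zero, and the remaining terms of $\lambda^\star$ with zeros.

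\subsection{Non-Asymptotic Bounds for the Sampled Spectrum}

\begin{theorem}
\label{thm:sampling}
Let $I$ be any set of $m\le n$ indices, possibly empty. Then
\[
\|\eps(\lambda^\star_I)\|_{L^2}\le b_I+3\sqrt{m/n}.
\]
If $\sum_{k\in I}\phi_k^2\le\rho$ almost everywhere, with $\rho\ge1$, then for all $t\ge1$, with probability at least $1-2e^{-t}$,
\[
\eps(\lambda^\star_I)\le\sqrt2\,b_I+7\sqrt{\rho t/n}.
\]
\end{theorem}

The proof is in Appendix~\ref{proof:sampling}. Taking $I=\{k:(\lambda^\star_k)^2>1/n\}$ and using \eqref{eq:pyth}, we get for every graphon
\[
\E\,\delta_2^2(\lambda(\bT_n),\lambda^\star)\le13\sum_k\min\big\{(\lambda^\star_k)^2,\,1/n\big\}.
\]

\begin{remark}
\label{rem:general}
This remark is not used later. Let $W$ be any square integrable symmetric kernel and let $W_I:=\sum_{k\in I}\lambda_k^\star\phi_k\otimes\phi_k$. With $\rho$ as above and $1\le t\le n/\rho$, nearly the same proof gives
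\[
\delta_2(\lambda(\bT_n),\lambda^\star)\le\sqrt3\,b_I+\|W-W_I\|_\infty\sqrt{2t/n}+7\|W_I\|_2\sqrt{\rho t/n}
\]
with probability at least $1-4e^{-t}$. In this range, and up to numerical constants, this contains Theorem~2 and Corollary~3 of \cite{DLP} without assuming that any kernel is canonical. The wider range $n^3\ge\rho\log(2m/\alpha)$ printed in their Theorem~2 is too large. Both points are checked in Appendix~\ref{proof:general}.
\end{remark}

\section{The Case of the Sphere}
\label{sec:sphere}

Let $\bS=\mathbb S^{\bd-1}$ with its uniform probability measure, and let $W(x,y)=\bp(\langle x,y\rangle)$ for an unknown envelope $\bp:[-1,1]\to[0,1]$.

\subsection{Harmonic Analysis and Regularity}

Let $\mathcal H_\ell$ be the space of real spherical harmonics of degree $\ell$, let $d_\ell$ be its dimension, and put $\tR:=d_0+\dots+d_R$. The model has two classical properties \cite[Chapter 1]{DX}.
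\begin{itemize}
\item[(H1)] $L^2(\sigma)$ is the orthogonal sum of the $\mathcal H_\ell$. These spaces are invariant under a transitive group of isometries, and $\mathbb T_W$ acts on $\mathcal H_\ell$ as a scalar $\bp^\star_\ell$.
\item[(H2)] $\tR=\mathcal O(R^{\bd-1})$.
\end{itemize}
We list orthonormal bases of $\mathcal H_0,\mathcal H_1,\dots$ in this order. Then $\lambda^\star$ consists of consecutive blocks, the $\ell$th of which repeats $\bp^\star_\ell$ exactly $d_\ell$ times. The sum of the $\phi_k^2$ over a block does not depend on the orthonormal basis, so it is invariant under the group, hence constant. Integrating gives
\begin{equation}
\label{eq:addition}
\sum_{k\in I}\phi_k^2\equiv\#I\qquad\text{whenever $I$ is a finite union of blocks.}
\end{equation}

Let $\lambda^{\star R}$ consist of the first $\tR$ terms of $\lambda^\star$. The bias at resolution $R$ is
\[
\beta_R:=\delta_2(\lambda^{\star R},\lambda^\star)\le\Big[\sum_{\ell>R}d_\ell(\bp^\star_\ell)^2\Big]^{1/2}.
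\]
We say that $\bp$ has \emph{regularity} $s>0$ if $\sum_{\ell>R}d_\ell(\bp^\star_\ell)^2\le C_{\bp}R^{-2s}$ for all $R\ge1$. This holds in the weighted Sobolev space of order $s$ used in \cite{DLP}, with $C_\bp$ the squared Sobolev norm. Constants in $\mathcal O(\cdot)$ depend only on $C_\bp$, $s$ and $\bS$, unless stated otherwise.

\subsection{Consistency for the Matrix of Probabilities}

Take for $I$ the first $\tR\le n$ indices. By Theorem~\ref{thm:sampling}, \eqref{eq:pyth} and \eqref{eq:addition}, for $t\ge1$ and with probability at least $1-2e^{-t}$,
\begin{equation}
\label{eq:Tn}
\delta_2(\lambda(\bT_n),\lambda^\star)\le\sqrt3\Big[\sum_{\ell>R}d_\ell(\bp^\star_\ell)^2\Big]^{1/2}+7\sqrt{\tR t/n}.
\end{equation}
Under regularity $s$, choose $R=\lceil n^{1/(2s+\bd-1)}\rceil$, so that $\tR\le n$ for large $n$. The bound in expectation gives
\begin{equation}
\label{eq:Tnrate}
\E\,\delta_2^2(\lambda(\bT_n),\lambda^\star)=\mathcal O\big(R^{-2s}+R^{\bd-1}/n\big)=\mathcal O\big(n^{-\frac{2s}{2s+\bd-1}}\big).
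\end{equation}
For the estimator we need to bound $\eps_R:=\eps(\lambda^{\star R})$ in terms of $\beta_R$.

\begin{proposition}
\label{prop:bias}
If $2\tR\le n$, then $\|\eps_R\|_{L^2}\le\sqrt2\,\beta_R+3\sqrt{\tR/n}$. Moreover, for $t\ge1$, with probability at least $1-2e^{-t}$,
\[
\eps_R\le2\beta_R+58\sqrt{\tR t/n}\qquad\text{for all $R$ such that }2\tR\le n .
\]
\end{proposition}

The proof is in Appendix~\ref{proof:bias}.

\begin{remark}
The theorems of \cite{DLP} are stated with $\beta_R$, and their proofs identify $\beta_R^2$ with $\sum_{\ell>R}d_\ell(\bp^\star_\ell)^2$. The two can differ when the eigenvalues are not sorted by size: the sequences $(1,0)$ and $(1,2)$ are at distance $\sqrt2$, not $2$. With the tail sum as the bias, one may use Theorem~\ref{thm:sampling} directly and skip Proposition~\ref{prop:bias}. We include it to obtain the statements exactly as printed.
\end{remark}

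\subsection{Estimation of the Spectrum at a Fixed Resolution}

Let $\mathcal M_R\subset\bbR^{\tR}$ be the space of vectors that are constant on consecutive blocks of lengths $d_0,\dots,d_R$. For $2\tR\le n$, the estimator of \cite{DLP} is
\begin{equation}
\label{eq:estimator}
\widehat\lambda^R\in\argmin_{u\in\mathcal M_R}\ \min_{\pi\in\mathfrak S_n}
\Big\{\sum_{k\le\tR}\big(u_k-\lambda_{\pi(k)}(\widehat\bT_n)\big)^2+\sum_{\tR<k\le n}\lambda_{\pi(k)}(\widehat\bT_n)^2\Big\}.
\end{equation}
Here and below, ties are broken in any measurable way.

\begin{theorem}
\label{thm:fixed}
If $R\le R'$ and $2\widetilde{R'}\le n$, then for every outcome
\begin{equation}
\label{eq:basic}
\delta_2(\widehat\lambda^{R'},\lambda^{\star R})\le2\eps_R+\sqrt{8\widetilde{R'}}\;\eta .
\end{equation}
Consequently, if $2\tR\le n$ and $t\ge1$, then with probability at least $1-3e^{-t}$,
\[
\delta_2(\widehat\lambda^R,\lambda^{\star R})\le4\beta_R+128\sqrt{\tR t/n}.
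\]
Moreover, $\|\delta_2(\widehat\lambda^R,\lambda^{\star R})\|_{L^2}\le3\beta_R+18\sqrt{\tR/n}$.
\end{theorem}

The proof is in Appendix~\ref{proof:fixed}.

\subsection{Adaptation to the Regularity of the Envelope}

Let $\mathcal R=\{1,\dots,R_{\max}\}$ with $2\tR_{\max}\le n$. For $\mu>0$, put $v(R):=\mu\sqrt{\tR/n}$. The Goldenshluger--Lepski rule is
\begin{equation}
\label{eq:GL}
B(R):=\max_{R'\in\mathcal R}\big\{\delta_2(\widehat\lambda^{R'},\widehat\lambda^{R'\wedge R})-v(R')\big\},
\qquad
\widehat R\in\argmin_{R\in\mathcal R}\{B(R)+v(R)\}.
\end{equation}
The choice made in \cite{DLP} is $\mu=\kappa\sqrt{\log n}$. A constant $\mu$ is already enough.

\begin{theorem}
\label{thm:adapt}
Let $\mu\ge14$ and $t\ge1$. With probability at least $1-2e^{-t}-e^{-3n}$,
\[
\delta_2(\widehat\lambda^{\widehat R},\lambda^\star)\le\min_{R\in\mathcal R}\Big\{21\beta_R+(580\sqrt t+5\mu)\sqrt{\tR/n}\Big\}.
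\]
Moreover, $\|\delta_2(\widehat\lambda^{\widehat R},\lambda^\star)\|_{L^2}\le\min_{R\in\mathcal R}\{16\beta_R+8v(R)\}$.
\end{theorem}

\begin{corollary}
\label{cor:rate}
Suppose that $\bp$ has regularity $s$, that $\mu\ge14$, and that $R_{\max}\ge c\,n^{1/(2s+\bd-1)}$ for some $c>0$. Then, with a constant that may also depend on $c$,
\[
\E\,\delta_2^2(\widehat\lambda^{\widehat R},\lambda^\star)=\mathcal O\Big((\mu^2/n)^{\frac{2s}{2s+\bd-1}}\Big).
\]
\end{corollary}

Both results are proved in Appendix~\ref{proof:adapt}. By (H2), the largest admissible $R_{\max}$ meets the condition for every $s$. The choice $\mu=\kappa\sqrt{\log n}$ gives Corollary~8 of \cite{DLP}, and $\mu=14$ removes its logarithm.

\section{Extension to Compact Symmetric Spaces of Rank One}
\label{sec:cross}

Let $\bS$ be a compact symmetric space of rank one and dimension $\bd-1$, that is, a sphere or a projective space. Let $\sigma$ be its invariant probability measure and $\gamma$ its distance, scaled to diameter $\pi$. The graphon is $W(x,y)=\bp(\cos\gamma(x,y))$ with $\bp:[-1,1]\to[0,1]$.

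Take for $\mathcal H_\ell$ the $\ell$th eigenspace of the Laplace--Beltrami operator. These spaces carry the spherical representations of $\bS$, which are irreducible and pairwise inequivalent, and the $\ell$th eigenvalue is quadratic in $\ell$, see \cite{Hel,Wolf}. Since $\mathbb T_W$ commutes with isometries, Schur's lemma gives (H1), and Weyl's law gives (H2). Section~\ref{sec:sphere} used nothing else about the sphere, so its definitions and results apply to $\bS$ unchanged.

\begin{theorem}[{\cite[Theorem 11]{DLP}, with explicit constants}]
\label{thm:main}
Let $\bS$ and $W$ be as above and set $\kappa_0=128$. Let $\alpha\in(0,1/3)$, $R\ge0$ and $n\ge2\tR$.
\begin{itemize}
\item {\bf [Matrix of probabilities]} With probability at least $1-3\alpha$,
\[
\delta_2(\lambda(\bT_n),\lambda^\star)\le2\Big[\sum_{\ell>R}d_\ell(\bp^\star_\ell)^2\Big]^{1/2}+7\sqrt{\tR\big(1+\log(\tR/\alpha)\big)/n}.
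\]
If $\bp$ has regularity $s$, then $\E\,\delta_2^2(\lambda(\bT_n),\lambda^\star)=\mathcal O\big((n/\log n)^{-\frac{2s}{2s+\bd-1}}\big)$.

\item {\bf [Fixed resolution]} With probability at least $1-3\alpha$,
\[
\delta_2(\widehat\lambda^R,\lambda^{\star R})\le4\,\delta_2(\lambda^{\star R},\lambda^\star)+\kappa_0\sqrt{\tR\big(1+\log(\tR/\alpha)\big)/n}.
\]
Moreover,
\[
\E\,\delta_2^2(\widehat\lambda^R,\lambda^{\star R})\le480\Big\{\delta_2^2(\lambda^{\star R},\lambda^\star)+\frac{\tR\log n}n\Big\}.
\]

\item {\bf [Adaptation]} Define $\widehat R$ by \eqref{eq:GL} with $\mu=\kappa\sqrt{\log n}$. If $\kappa\ge\kappa_0\sqrt{11}$, then with probability at least $1-3n^{-8}$,
\[
\delta_2(\widehat\lambda^{\widehat R},\lambda^\star)\le21\min_{R\in\mathcal R}\Big\{\delta_2(\lambda^{\star R},\lambda^\star)+\kappa\sqrt{\frac{\tR\log n}n}\Big\}.
\]
If $\kappa\ge\kappa_0\sqrt5$, then
\[
\E\,\delta_2^2(\widehat\lambda^{\widehat R},\lambda^\star)\le320\min_{R\in\mathcal R}\Big\{\delta_2^2(\lambda^{\star R},\lambda^\star)+\kappa^2\frac{\tR\log n}n\Big\}.
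\]
\end{itemize}
\end{theorem}

This follows by choosing $t$ in the preceding results, as done in Appendix~\ref{proof:main}. The further condition $n^3\ge\tR\log(2\tR/\alpha)$ of \cite{DLP} is not needed.

\appendix

\section{Proofs}
\label{sec:proofs}

We use three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Weyl and Hoffman--Wielandt inequalities} \cite{Bha}. For symmetric $n\times n$ matrices $M$ and $N$,
\[
\max_k|\lambda_k(M)-\lambda_k(N)|\le\|M-N\|,\qquad|\lambda(M)-\lambda(N)|\le\|M-N\|_F .
\]
\item[(F2)] \emph{Bounded differences} \cite{McD}. Let $f$ be a function of independent variables that changes by at most $c_i$ when the $i$th variable changes. Then $f\le\E f+(\frac t2\sum_ic_i^2)^{1/2}$ with probability at least $1-e^{-t}$.
\item[(F3)] \emph{Nets} \cite[Lemmas 5.2 and 5.4]{Ver}. There is a set $\mathcal N$ of at most $9^n$ unit vectors of $\bbR^n$ such that $\|M\|\le2\max_{x\in\mathcal N}|x^\top Mx|$ for every symmetric $M$.
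\end{itemize}

\subsection{Proof of Proposition~\ref{prop:noise}}
\label{proof:noise}

Condition on the $X_i$ and fix a unit vector $x$. The centred variable $x^\top(\bA-n\bT_n)x$ changes by at most $2|x_ix_j|$ with the edge $ij$, and $\sum_{i<j}4x_i^2x_j^2\le2$. By (F2), its absolute value exceeds $\sqrt{3n+t}$ with probability at most $2e^{-3n-t}$. Since $2\cdot9^n\le e^{3n}$, (F3) gives $n\eta\le2\sqrt{3n+t}$ with probability at least $1-e^{-t}$. Integrating the tail yields $n^2\E\eta^2\le12n+4\le16n$. \qed

\subsection{Proof of Theorem~\ref{thm:sampling}}
\label{proof:sampling}

\begin{lemma}
\label{lem:svd}
Let $\Phi\in\bbR^{n\times m}$ with $m\le n$, and let $K\in\bbR^{m\times m}$ be symmetric. There is a symmetric matrix $M$, whose eigenvalues are those of $K$ together with $n-m$ zeros, such that
\[
\|\Phi K\Phi^\top-M\|_F\le\sqrt2\,\|K\Phi^\top\Phi-K\|_F .
\]
\end{lemma}

\begin{proof}
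Take a singular value decomposition $\Phi=U\operatorname{diag}(\theta_i)V^\top$, where $U\in\bbR^{n\times m}$ has orthonormal columns. Put $L=V^\top KV$ and $M=ULU^\top$. Since $\theta_i\theta_j$ lies between $\theta_i^2$ and $\theta_j^2$,
\begin{align*}
\|\Phi K\Phi^\top-M\|_F^2&=\sum_{i,j}L_{ij}^2(\theta_i\theta_j-1)^2\\
&\le\sum_{i,j}L_{ij}^2\big[(\theta_i^2-1)^2+(\theta_j^2-1)^2\big]=2\|K\Phi^\top\Phi-K\|_F^2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:chernoff}
Let $Y$ be an average of $q$ independent variables with values in $[0,H]$ and mean $\nu$, or a convex combination of such averages. Then $\P\{Y>2\nu+Ht/q\}\le e^{-t}$.
\end{lemma}

\begin{proof}
By convexity and the bound $e^x\le1+2x$ on $[0,1]$, we have $\E e^{qY/H}\le(1+2\nu/H)^q\le e^{2q\nu/H}$. Apply Markov's inequality.
\end{proof}

$\circ$ \emph{Decomposition.} Put $Z=(\phi_k)_{k\in I}$, $K=\operatorname{diag}(\lambda^\star_k)_{k\in I}$ and $W_I(x,y)=Z(x)^\top KZ(y)$, with empty sums equal to zero. For almost every $x$ we have $\lambda^\star_k\phi_k(x)=\langle W(x,\cdot),\phi_k\rangle$, so Bessel's inequality gives
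\begin{equation}
\label{eq:bessel}
|KZ(x)|\le\|W(x,\cdot)\|_2\le1,\qquad\text{hence}\qquad|W_I(x,y)|\le|Z(y)|\ \text{ for all }y .
\end{equation}
Let $\Phi$ have rows $Z(X_i)^\top/\sqrt n$. Then $\Phi K\Phi^\top$ has entries $W_I(X_i,X_j)/n$. Also, $K\Phi^\top\Phi$ is the average of the independent matrices $\xi_i:=KZ(X_i)Z(X_i)^\top$, which satisfy $\E\xi_i=K$ and $\|\xi_i\|_F\le|Z(X_i)|$. By (F1), Lemma~\ref{lem:svd} and \eqref{eq:bessel},
\begin{equation}
\label{eq:split}
\eps(\lambda^\star_I)\le\|\bT_n-\Phi K\Phi^\top\|_F+\|\Phi K\Phi^\top-M\|_F\le\sqrt Q+\sqrt\Delta+\sqrt2\,F,
\end{equation}
where, with $g:=(W-W_I)^2$,
\[
Q:=\frac1{n^2}\sum_{i\ne j}g(X_i,X_j),\qquad
\Delta:=\frac1{n^2}\sum_i|Z(X_i)|^2,\qquad
F:=\Big\|\frac1n\sum_i(\xi_i-\E\xi_i)\Big\|_F .
\]

$\circ$ \emph{Expectation.} We have $\E g(X_1,X_2)=b_I^2$ and $\E|Z(X_1)|^2=m$. Hence $\E Q\le b_I^2$, $\E\Delta=m/n$ and $\E F^2\le\E\|\xi_1\|_F^2/n\le m/n$. The first claim follows from \eqref{eq:split}, since $1+\sqrt2\le3$.

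\medskip
$\circ$ \emph{Deviation.} Suppose that $|Z|^2\le\rho$, so that $m\le\rho$ and $\Delta\le\rho/n$. Changing one $X_i$ changes $F$ by at most $2\sqrt\rho/n$. By (F2), with probability at least $1-e^{-t}$,
\[
F\le(1+\sqrt{2t})\sqrt{\rho/n}.
\]
Next, $0\le g\le(1+\sqrt\rho)^2\le4\rho$ by \eqref{eq:bessel}. With $q=\lfloor n/2\rfloor\ge(n-1)/2$,
\[
\frac n{n-1}\,Q=\frac1{n!}\sum_{\pi\in\mathfrak S_n}\frac1q\sum_{l=1}^qg(X_{\pi(2l-1)},X_{\pi(2l)}),
\]
and each inner sum has independent terms. By Lemma~\ref{lem:chernoff}, $Q\le2b_I^2+8\rho t/n$ with probability at least $1-e^{-t}$. The second claim follows from \eqref{eq:split}, since $t\ge1$ and $\sqrt8+1+\sqrt2+2$ may be replaced by $\sqrt9+\sqrt2+2\le7$. Indeed $Q$ and $\Delta$ bound disjoint sets of entries, so that $\|\bT_n-\Phi K\Phi^\top\|_F^2\le Q+\Delta\le2b_I^2+9\rho t/n$. \qed

\subsection{Proof of Proposition~\ref{prop:bias}}
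\label{proof:bias}

Put $m=\tR$. Let $y$ be any rearrangement of $\lambda^{\star R}$ padded with zeros, and let $J$ be a set of $m$ indices containing its support. Then $\eps_R=\eps(y)$, and $\beta_R$ is the infimum of $|\lambda^\star-y|$ over such $y$. If $\#(I\cup J)\le n$, then (F1) for diagonal matrices gives
\begin{equation}
\label{eq:triangle}
\eps_R\le\eps(\lambda^\star_I)+|\lambda^\star_I-y| .
\end{equation}
Take $I=J$. Since $b_J+|\lambda^\star_J-y|\le\sqrt2\,|\lambda^\star-y|$, Theorem~\ref{thm:sampling} gives the first claim.

For the second claim, put $\tau=21\sqrt{t/n}$ and $I=\{k:|\lambda^\star_k|>\tau\}$. This set is a union of blocks, it depends on neither $R$ nor $y$, and $\#I\le\tau^{-2}\le n/2$. By \eqref{eq:addition}, Theorem~\ref{thm:sampling} applies with $\rho=\max(\#I,1)$. Thus, with probability at least $1-2e^{-t}$,
\[
\eps(\lambda^\star_I)\le\sqrt2\,b_I+\tfrac13\tau\sqrt\rho .
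\]
Let $r_1$ and $r_0$ be the norms of $\lambda^\star-y$ on $I\cup J$ and on its complement. We have $|\lambda^\star_{J\setminus I}|\le\tau\sqrt m$ and $\tau^2\#(I\setminus J)\le r_1^2$. Therefore
\[
b_I\le r_0+\tau\sqrt m,\qquad|\lambda^\star_I-y|\le r_1+\tau\sqrt m,\qquad\tau\sqrt\rho\le r_1+\tau\sqrt m .
\]
By \eqref{eq:triangle} and the Cauchy--Schwarz inequality,
\[
\eps_R\le\sqrt2\,r_0+\tfrac43r_1+\big(\sqrt2+\tfrac43\big)\tau\sqrt m\le2|\lambda^\star-y|+58\sqrt{mt/n}.
\]
Take the infimum over $y$. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}
\label{proof:fixed}

Let $\mathcal C_R\subset\bbR^n$ consist of all permutations of the elements of $\mathcal M_R$ padded with zeros. These sets increase with $R$, and a vector of $\mathcal C_R$ has at most $\tR$ nonzero entries. Write $a=\lambda(\bT_n)$ and $\widehat a=\lambda(\widehat\bT_n)$. By \eqref{eq:estimator}, some padded rearrangement $\widehat u$ of $\widehat\lambda^{R'}$ is a nearest point to $\widehat a$ in $\mathcal C_{R'}$.

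Put $u=(\lambda^{\star R})^\downarrow\in\mathcal C_R\subset\mathcal C_{R'}$ and $h=\widehat u-u$. The vector $h$ has at most $2\widetilde{R'}$ nonzero entries, and the entries of $\widehat a-a$ are bounded by $\eta$ in absolute value, by (F1). Expanding $|\widehat a-u-h|^2\le|\widehat a-u|^2$ gives
\[
|h|^2\le2\langle h,a-u\rangle+2\langle h,\widehat a-a\rangle\le2|h|\Big(\eps_R+\sqrt{2\widetilde{R'}}\,\eta\Big).
\]
Since $\delta_2(\widehat\lambda^{R'},\lambda^{\star R})\le|h|$, this proves \eqref{eq:basic}.

Now take $R'=R$. By Proposition~\ref{prop:noise}, $\sqrt8\,\|\eta\|_{L^2}\le12/\sqrt n$, and for $t\geq1$ we have $\sqrt8\,\eta\le12\sqrt{t/n}$ with probability at least $1-e^{-t}$. Proposition~\ref{prop:bias} then gives the other two claims. \qed

\subsection{Proof of Theorem~\ref{thm:adapt} and Corollary~\ref{cor:rate}}
\label{proof:adapt}

Since $\mu^2\ge192$, Proposition~\ref{prop:noise} at level $3n$ shows that $\Omega:=\{8\eta^2\le\mu^2/n\}$ has probability at least $1-e^{-3n}$. Fix $R\in\mathcal R$ and work on $\Omega$. By \eqref{eq:basic},
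\[
\delta_2(\widehat\lambda^{R'},\lambda^{\star R})\le2\eps_R+v(R')\qquad\text{for all $R'\in\mathcal R$ with }R'\ge R .
\]
The terms of $B(R)$ with $R'\le R$ are negative, so the triangle inequality gives $B(R)\le4\eps_R+v(R)$. Passing through $\widehat\lambda^{\widehat R\wedge R}$ and using \eqref{eq:GL},
\[
\delta_2(\widehat\lambda^{\widehat R},\widehat\lambda^R)\le B(R)+v(\widehat R)+B(\widehat R)+v(R)\le2B(R)+2v(R)\le8\eps_R+4v(R).
\]
Hence, on $\Omega$,
\[
\delta_2(\widehat\lambda^{\widehat R},\lambda^\star)\le10\eps_R+5v(R)+\beta_R .
\]
Proposition~\ref{prop:bias} now gives the first claim.

Since $0$ belongs to every $\mathcal C_{R'}$, we always have $|\widehat\lambda^{\widehat R}|\le2|\widehat a|=2\|\widehat\bT_n\|_F\le2$. The loss is therefore at most $3$, and $\Omega^c$ contributes at most $3e^{-3n/2}\le n^{-1/2}$ to its $L^2$ norm. Thus
\[
\|\delta_2(\widehat\lambda^{\widehat R},\lambda^\star)\|_{L^2}\le(10\sqrt2+1)\beta_R+(31+5\mu)\sqrt{\tR/n}\le16\beta_R+8v(R).
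\]

For the corollary, if $\mu^2\le n$, take $R=R_{\max}\wedge\lceil(n/\mu^2)^{1/(2s+\bd-1)}\rceil$ and use (H2) and $\beta_R^2\le C_\bp R^{-2s}$. If $\mu^2>n$, the bound $3$ on the loss suffices. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{proof:main}

Take $t=\log(1/\alpha)$, which lies between $1$ and $1+\log(\tR/\alpha)$. The first item follows from \eqref{eq:Tn} and \eqref{eq:Tnrate}. The second follows from Theorem~\ref{thm:fixed} and the Cauchy--Schwarz inequality, since $n\ge2$ and $3^2+18^2/\log2\le480$.

For the third item, note that $\mu=\kappa\sqrt{\log n}\ge14$, and apply Theorem~\ref{thm:adapt} with $t=8\log n$. Then $2e^{-t}+e^{-3n}\le3n^{-8}$, and $580\sqrt t\le4\mu$ when $\kappa\ge128\sqrt{11}$. This gives the bound in probability. The bound in expectation follows from $16^2+8^2=320$. \qed

\section{Kernels That Are Only Square Integrable}
\label{proof:general}

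We justify Remark~\ref{rem:general}. Put $w=\|W_I\|_2=\|K\|_F$ and note that $m\le\rho\le n$. In place of \eqref{eq:bessel} we have
\[
|W_I(X_i,X_i)|\le\|\xi_i\|_F\le w\rho,\qquad\E\|\xi_i\|_F^2\le w^2\rho .
\]
So \eqref{eq:split} holds with $\Delta=n^{-2}\sum_i\|\xi_i\|_F^2$. Since $\rho t\le n$, Lemma~\ref{lem:chernoff} gives each of the bounds
\[
Q\le2b_I^2+2\|W-W_I\|_\infty^2\,t/n,\qquad\Delta\le3w^2\rho/n
\]
with probability at least $1-e^{-t}$.

For $F$ we use Bernstein's inequality in a Hilbert space, due to Pinelis, in the form of \cite[Lemma 2]{SZ}. It states that an average of $n$ independent copies of a vector $\xi$ with $\|\xi\|\le H$ lies within $2Ht/n+(2t\,\E\|\xi\|^2/n)^{1/2}$ of its mean, with probability at least $1-2e^{-t}$. Here it gives $F\le(2+\sqrt2)w\sqrt{\rho t/n}$. As $\sqrt3+\sqrt2(2+\sqrt2)\le7$, the stated bound follows from \eqref{eq:split} and \eqref{eq:pyth}.

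Finally, take $W=\mathbf 1_{E\times E}$ with $\sigma(E)=1/n$, truncation rank $m=1$, and $\alpha=n^{-n}/4$. For large $n$ the condition $n^3\ge\rho\log(2/\alpha)$ of \cite[Theorem 2]{DLP} holds, and the bound stated there is $\mathcal O(\sqrt{\log n/n})$. Yet with probability $n^{-n}>3\alpha$ all the $X_i$ fall in $E$. In that case $\bT_n$ has the eigenvalue $1-1/n$, so $\delta_2(\lambda(\bT_n),\lambda^\star)\ge1-2/n$. The range of that auxiliary result must therefore be narrowed. Theorem~\ref{thm:main} is unaffected, since the proof above does not use it.

\end{document}
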